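# Degeneracy of sparse Markov random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov random graphs of Frank and Strauss are the exponential random graph models whose sufficient statistics are the degree frequencies and the number of triangles. We show that no choice of their parameters produces a sparse graph with non-trivial clustering. Suppose the graph has $m$ edges, and $o(m)$ of them meet vertices of degree of order $\sqrt m$ or more. Then, up to $o(m)$ edges, it is a union of isolated cliques and a part with vanishing clustering, and an explicit degree threshold separates the two. This holds uniformly in all parameters, for bounded or growing mean degree, and without moment assumptions. The scale $\sqrt m$ is optimal. For bounded mean degree we also determine the local limit, including at the critical parameters.

## 1 Introduction

Social networks are typically sparse and clustered: a vertex has few neighbours, but two of them are adjacent with appreciable probability. The basic exponential random graph model (ERGM) for this kind of dependence is the Markov graph of Frank and Strauss [8]. It has one parameter for each star count and one for the triangle count.

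Low-dimensional subfamilies of this model are known to be degenerate [10]. With only edges and triangles, the graph passes from having no clustering to being nearly complete [12, 17]. Related results are in [4] for dense graphs, [6] for growing mean degree, and [2] for bounded mean degree. Liu, Liu and Lu [14] add a two-star penalty with bounded coefficients, and at bounded mean degree they find only a Poisson number of triangles.

The usual explanation is that a triangle reward drives the degrees up. A Markov graph, however, may contain an arbitrary function of the degrees, and Mukherjee [16] proved that many such functions give well-behaved sparse models when there is no triangle term. This raises the question of whether some degree function, possibly depending on the size of the graph, can make the triangle term well behaved too.

We show that none can. Once the degrees are kept below the scale of a dense core, almost every vertex either has negligible clustering or lies in a nearly isolated near-clique.

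Such a "shattering" into cliques was seen in simulations with fixed degrees by Foster et al. [7] and by Aguirre López and Coolen [1]. For bounded degrees, [1] predicts heuristically that cliques appear in decreasing order of degree and locates the first transition. It leaves the unbounded case unclear. The closest rigorous result is that of van der Hoorn, Lippner and Mossel [11]. They prove shattering for a $d$-regular graph conditioned to have a fixed fraction of the largest possible number of triangles, when $d=n^{o(1)}$.

### 1.1 Outline of the paper

Section 1.2 introduces the models, and Sections 1.3 and 1.4 state the results. Section 2 works out three examples. The proofs are in Section 3. They compare a graph with the graphs obtained by rearranging some of its vertices into cliques. The main new tool, Lemma 3.8, makes this comparison effective at all scales of degree at once.

### 1.2 The models

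**Definition 1.1.** All graphs are simple and labelled. Write $E(G)$ and $T(G)$ for the numbers of edges and triangles of $G$, and $\mathbf d(G)=(d_v)$ for its degree sequence. Let $N[v]$ be the closed neighbourhood of $v$, let $k_{uv}$ be the number of common neighbours of $u$ and $v$, and let $t_v$ be the number of triangles containing $v$. Set
$$c_v:=t_v\Big/\binom{d_v}2,\qquad W_v:=\binom{d_v}2-t_v=\frac12\sum_{u\sim v}(d_v-1-k_{uv}),$$
with $c_v:=0$ if $d_v\le1$. Thus $c_v$ is the local clustering coefficient, and $W_v$ counts the open two-stars centred at $v$. The volume of a vertex set is $\operatorname{vol}(A):=\sum_{v\in A}d_v$.

Consider a positive exchangeable law on graphs with $n$ vertices, under which any two disjoint vertex pairs are conditionally independent given all other pairs. By [8], these are exactly the laws proportional to $\exp\{\sum_v f(d_v)+\tau T(G)\}$. We study the larger family
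$$\mathbb Q(G)\propto\exp\{F(\mathbf d(G))+\tau T(G)+\Psi(G)\},\qquad |\Psi(G)|\le C\,E(G).\tag{1}$$
Here $\tau\in\mathbb R$, and $F$ is any function with values in $[-\infty,\infty)$. Everything except $C$ may depend on $n$.

The term $F$ covers star counts, geometrically weighted degrees, degree caps, and the vertex effects of the $\beta$-model [5]. The term $\Psi$ covers bounded dyadic covariates and the alternating $k$-triangle statistic of [18], each with a fixed coefficient.

When $\Psi=0$, the conditional law given $\mathbf d(G)=\mathbf d$ is
$$\mathbb Q_{\mathbf d,\tau}(G)\propto e^{\tau T(G)}\,1\{\mathbf d(G)=\mathbf d\}.\tag{2}$$

### 1.3 Statement of main results

**Definition 1.2.** A graphical degree sequence with $m\ge1$ edges is *$\delta$-sparse* if
$$\operatorname{vol}\{v:d_v>\delta\sqrt m\}\le\delta m.$$
For $\tau>0$, let $\kappa(m,\tau)$ be the larger of $2$ and the unique positive root $x$ of
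$$\tau x=3\log(m/x^2).$$
For $\tau\le0$, put $\kappa(m,\tau):=\sqrt m$.

**Definition 1.3.** A graph with $m$ edges is *$(\kappa,\varepsilon)$-shattered* if there are disjoint vertex sets $B_1,\dots,B_r$ ($r\ge0$), each of size at least $3$, such that with $B:=\bigcup_iB_i$:

1. adding or deleting at most $\varepsilon m$ edges turns every $B_i$ into a complete connected component;
2. $\sum_v d_v\,|c_v-1\{v\in B\}|\le\varepsilon m$;
3. the sets $\{v\in B:d_v+1<(1-\varepsilon)\kappa\}$ and $\{v\notin B:d_v+1>(1+\varepsilon)\kappa\}$ have volume at most $\varepsilon m$.

**Theorem 1.4.** *For every $\varepsilon>0$ and $M<\infty$ there is $\delta>0$ such that, for every $\delta$-sparse $\mathbf d$ with $m$ edges and every $\tau\in\mathbb R$,*
$$\mathbb Q_{\mathbf d,\tau}\big(G\text{ is }(\kappa(m,\tau),\varepsilon)\text{-shattered}\big)\ge1-e^{-Mm}.$$

This bound is strong enough to pass to the whole family (1).

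**Corollary 1.5.** *Fix $C<\infty$.*

*(a) For every $\varepsilon>0$ there is $\delta>0$ such that every model (1) satisfies*
$$\mathbb Q\big(\mathbf d(G)\text{ is }\delta\text{-sparse and }G\text{ is not }(\kappa(E(G),\tau),\varepsilon)\text{-shattered}\big)\le\varepsilon .$$

*(b) Let $G_n$ be drawn from any sequence of models (1) on $n$ vertices, and suppose that the degree of a uniformly chosen vertex is uniformly integrable. Then all but $o_P(n)$ of the vertices that lie in a triangle belong to complete connected components.*

**Remark 1.6.** In the setting of (b), a giant component has only $o_P(n)$ vertices in triangles, however the parameters are tuned. ERGMs outside the family (1) can be sparse with a tunable fraction of vertices in triangles, as the model of [3] shows.

The scale $\sqrt m$ cannot be improved. For fixed $p\in(0,1/2)$, a uniform $\lfloor pn\rfloor$-regular graph has degrees asymptotic to $\sqrt{2pm}$, and $c_v\to p$ by [13]. So a degree bound $c\sqrt m$, with $c>0$ fixed, does not force shattering with $\varepsilon\to0$.

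For bounded mean degree we can identify the unclustered part as well. Let $U(G)$ be the law of the component of a uniform vertex, rooted at that vertex. Such laws carry the local weak topology.

Let $p$ be a distribution on $\{0,1,\dots\}$ with finite mean, and let $0\le q_i\le p_i$. Define $\mathcal L(p,q)$ as the law of the following rooted graph. With probability $q_i$ it is $K_{i+1}$. Otherwise it is the unimodular Galton–Watson tree with root degree law proportional to $p-q$, that is, the local limit of the corresponding configuration model.

**Theorem 1.7.** *Let $\mathbf d$ be a degree sequence on $n$ vertices whose empirical distribution converges to $p$, and whose mean converges to $\sum_i ip_i\in(0,\infty)$. Let $G_n\sim\mathbb Q_{\mathbf d,\tau_n}$, where $\tau_n/\log n\to\beta\in[-\infty,\infty]$. Put $q_0=q_1=0$, and for $i\ge2$ put*
$$q_i=p_i\ \text{ if }\beta>\tfrac3{i+1},\qquad q_i=0\ \text{ if }\beta<\tfrac3{i+1}.$$

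*(a) If $\beta\notin\{3/(k+1):k\ge2\}$, then $U(G_n)\to\mathcal L(p,q)$ in probability.*

*(b) Suppose $\beta=3/(k+1)$ with $k\ge2$, and $\tau_n-\beta\log n\to\theta\in\mathbb R$. With $a:=\sum_{i\le k}ip_i$, define for $x\in[0,p_k]$*
$$\begin{aligned}J(x):={}&x\Big[\frac{k(k-1)}6\theta+\frac{k\log k!}{k+1}+\frac{k(k-1)}{2(k+1)}\Big]-\frac{x\log x}{k+1}\\&-(p_k-x)\log(p_k-x)+\frac{a-kx}2\log(a-kx).\end{aligned}$$
*Then $J$ has at most two maximizers, and $U(G_n)$ converges in probability to the set of laws $\mathcal L(p,q)$ in which $q_k$ maximizes $J$. If instead $\theta=+\infty$ or $\theta=-\infty$, the same holds with $q_k=p_k$ or $q_k=0$, respectively.*

Every sequence $\tau_n$ has a subsequence covered by this theorem.

### 1.4 Conditioning on the number of triangles

The same tools apply when triangles are imposed by conditioning. The next result extends the structure theorems of [11] to irregular degrees and to every degree $2\le d=o(n)$.

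**Theorem 1.8.** *Fix $c\in(0,1)$. Consider degree sequences with $\Delta:=\max_vd_v=o(\sqrt m)$ and $Q:=\sum_v\binom{d_v}2\ge c\Delta m$. Let $0\le3t\le(1-c)Q$, and let $\kappa$ be the largest integer not exceeding $\Delta+1$ such that*
$$\sum_{v:\,d_v+1\ge\kappa}\binom{d_v}2\ge3t.$$
*Then for every $\varepsilon>0$, a uniform graph with degrees $\mathbf d$ and at least $t$ triangles is $(\kappa,\varepsilon)$-shattered with probability tending to one.*

### 1.5 Scope for future work

Our results describe typical edges. For very heavy tails, the total triangle count can be dominated by $o(m)$ edges among the largest degrees, and we do not describe those edges. It would also be interesting to know which subgraph counts other than the triangle remain degenerate for every degree function.

## 2 Some examples

### 2.1 Regular graphs of fixed degree

Let all degrees equal $k\ge3$. The average clustering coefficient tends to $0$ if $\beta<3/(k+1)$, and to $1$ if $\beta>3/(k+1)$. At the critical value,
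$$J''(x)=\frac{k-2}{2(1-x)}-\frac1{(k+1)x},$$
which is positive for $x>2/(k(k-1))$. Hence for every sequence $\tau_n$, the average clustering coefficient is within $o_P(1)$ of
$$\Big[0,\frac2{k(k-1)}\Big]\cup\{1\}.$$
For $k=10$, no parameter gives a limiting value strictly between $1/45$ and $1$.

### 2.2 Power-law degrees

Let $p_i\asymp i^{-\gamma}$ with any $\gamma>2$, and let $\tau_n=\beta\log n$ with $\beta>0$. By Theorem 1.7, all but $o_P(n)$ of the vertices of degree greater than $3/\beta-1$ lie in isolated cliques. A triangle parameter large enough to change the local limit therefore removes the heavy tail from the giant component.

### 2.3 Polynomially growing degrees

Let all degrees equal $d\sim n^\alpha$ with $0<\alpha<1$, and let $\tau=\theta(\log n)/d$. By Theorem 1.4, the average clustering coefficient tends to $0$ for $\theta<3(1-\alpha)$, and to $1$ for $\theta>3(1-\alpha)$.

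## 3 Proofs of main results

We first reduce Theorem 1.4 to a statement about single edges.

**Definition 3.1.** Given $\kappa$ and $\varepsilon$, an edge $uv$ is

- *loose* if $k_{uv}\le\varepsilon\min(d_u,d_v)$ and $\max(d_u,d_v)+1\le(1+\varepsilon)\kappa$;
- *tight* if $k_{uv}\ge1$ and $k_{uv}+2\ge(1-\varepsilon)\max(\kappa,d_u+1,d_v+1)$.

It is *$\varepsilon$-good* if it is loose or tight.

**Proposition 3.2.** *Theorem 1.4 holds with the event that $G$ is shattered replaced by the event that all but $\varepsilon m$ edges are $\varepsilon$-good.*

**Lemma 3.3.** *Let $\varepsilon$ be small. If all but $\varepsilon m$ of the $m$ edges of $G$ are $\varepsilon$-good, then $G$ is $(\kappa,O(\sqrt\varepsilon))$-shattered.*

The next three lemmas share the following setting.

**Definition 3.4.** Fix $\eta\in(0,1/100)$. Let $(b_v)_{v\in V}$ be integers in $[1,\Delta]$ whose sum is even and at most $2m$. Volumes of subsets of $V$ are computed with $b$. Let $\kappa\ge2$, assume $\Delta,\kappa=o(\sqrt m)$, and let $D=K\kappa$ with $K\ge1$ bounded. Put
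$$L:=\log\frac m{\kappa^2},\qquad V_-:=\{v:b_v\le D\},\qquad V_+:=V\setminus V_-,$$
$$\lambda(b):=\frac1{b+1}\binom b2,\qquad \ell(b):=\frac1{\max(\kappa,b+1)}\binom b2 .$$
Then $L\to\infty$. On the non-negative integers, $\lambda$ is non-decreasing, $\lambda(b)\le b/2$, and $\ell$ is $1$-Lipschitz.

For a graph $F$ on $V$, let $\omega(F):=\prod_{uv\in F}\omega_{uv}$, where $\omega_{uv}:=b_ub_v/(2m)$. This weight depends only on the degrees of $F$.

For a graph $H$ with degrees $a_v$, and with $k_{uv}$ computed in $H$, put
$$\gamma_{uv}:=\begin{cases}\dfrac{k_{uv}}{k_{uv}+2}-\eta&\text{if }k_{uv}\ge\eta\kappa,\\[2mm]\dfrac{k_{uv}}{3\min(a_u,a_v)}&\text{otherwise,}\end{cases}\qquad\Gamma(H):=\sum_{uv\in H}\gamma_{uv}.$$
Finally, define the *defect*
$$\operatorname{Def}(H):=\frac1\kappa\sum_vW_v(H)+\Gamma(H)-\sum_v\ell(a_v).$$

Since $0\le\gamma_{uv}\le k_{uv}/(k_{uv}+2)\le(a_v-1)/(a_v+1)$, we have
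$$0\le\Gamma(H)\le\sum_v\lambda(a_v).\tag{3}$$

**Lemma 3.5.** *If $E(H)\le m$, then $\operatorname{Def}(H)\ge-\eta m$. If also $\operatorname{Def}(H)=O(\eta m)$, then all but $O(\sqrt\eta\,m)$ edges of $H$ are $\sqrt\eta$-good in $H$.*

The next lemma says that the triangles of $H$ cost at least $L\Gamma(H)$ in entropy. The one after it says that placing a vertex $v$ in a clique costs at most $L\lambda(b_v)$.

**Lemma 3.6.** *Summing over all graphs $F$ on $V$ with degrees at most $b$,*
$$\sum_F\omega(F)\,e^{L\Gamma(F[V_-])}\le e^{O_{\eta,K}(m)}.$$

We use one enumeration result, a consequence of McKay [15, Theorem 4.6]. There is an absolute constant $M_0$ with the following property. Let $R$ be a graph of maximum degree at most $\Delta$, and let $0\le y_v\le\Delta$ be integers with even sum $Y\ge M_0\Delta^2$. Then
$$\#\{\text{graphs with degrees }y\text{ sharing no edge with }R\}\ge e^{-M_0\Delta^2}\frac{(Y-1)!!}{\prod_vy_v!}.\tag{4}$$

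**Lemma 3.7.** *Let $S\subseteq A\subseteq V$ with $\operatorname{vol}(A\setminus S)\ge M_0\Delta^2$, and let $R$ be a graph on $V\setminus A$ with degrees at most $b$. Suppose each $v\in S$ is assigned an integer $s_v\in[\eta\kappa,b_v]$, and the number of vertices assigned each value $s$ is a multiple of $s+1$. Let $\mathcal F$ be the set of graphs $F$ on $V$ such that $F$ shares no edge with $R$, the union $R\cup F$ has degrees $b$, and $3T(F)\ge\sum_{v\in S}\binom{s_v}2$. Then*
$$\sum_{F\in\mathcal F}\omega(F)\ge\exp\Big\{-L\sum_{v\in S}\lambda(b_v)-O_\eta(m)\Big\}.$$

These estimates suffice when all degrees are comparable. In general, an edge between vertices of degree $d$ can carry a reward of order $\tau d$. A small relative error at the largest degrees can then outweigh everything that happens at typical edges.

We therefore rearrange only the vertices in a set $\{\phi>z\}$, and average over $z$. The function $\phi$ must be small at large degrees, and the triangles destroyed along the boundaries of these sets must not cancel the gain. The following deterministic lemma provides such a function. Its essential feature is that the constant $2/3$ is less than $1$.

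**Lemma 3.8.** *Let $G$ be any graph with degrees $b_v\ge1$, and let $D\ge1$. There is a function $\phi$ from the vertices to $(0,1]$ with the following properties.*

*(a) For all $v$, $\phi_v\ge\min(1,D/b_v)$ and $\phi_vt_v\le Db_v$.*

*(b) For all $h_v\ge0$,*
$$\sum_{uv\in G}\max(\phi_u,\phi_v)\min(h_u,h_v)\le D\sum_vh_v.$$

*(c) For every vertex set $X$, with $\triangle$ ranging over the triangles of $G$,*
$$3\sum_\triangle\max_{v\in\triangle}\phi_v\le\sum_v\phi_vt_v+\frac23\sum_{v\notin X:\ b_v>D}\phi_vW_v+2D\operatorname{vol}(X).$$

### 3.1 Proofs of Proposition 3.2, Theorem 1.4 and Corollary 1.5

We assume the lemmas for now, and prove them in Section 3.2.

The following observation transfers goodness from an induced subgraph $H$, with degrees $a_v$, to $G$. Suppose at most $\theta m$ edges join $H$ to the rest of $G$. The vertices with $d_v>(1+\sqrt\theta)a_v$ meet at most $\sqrt\theta\,m$ edges of $H$. On every other edge, passing from $H$ to $G$ raises $k_{uv}$ by at most $\sqrt\theta\min(a_u,a_v)$. Hence, for $\varepsilon\le1$,
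$$\text{all but }\sqrt\theta\,m\text{ of the }\varepsilon\text{-good edges of }H\text{ are }(\varepsilon+2\sqrt\theta)\text{-good in }G.\tag{5}$$

**Proof of Proposition 3.2.** It suffices to consider a sequence of pairs $(\mathbf d,\tau)$ in which $\mathbf d$ is $\delta$-sparse and $\delta\to0$. Then $m\to\infty$. For fixed small $\eta$, we show that all but $O(\sqrt\eta\,m)$ edges are $O(\sqrt\eta)$-good, outside an event whose probability is eventually below $e^{-Mm}$ for every $M$. Constants in $O(\cdot)$ are absolute unless indicated.

Put $\Delta:=\delta\sqrt m$, and call $v$ a *hub* if $d_v>\Delta$. Condition on all edges that meet hubs. Every estimate below is uniform in this conditioning. For a non-hub $v$, let $h_v$ be its number of hub neighbours, and let $b_v:=d_v-h_v$. Then $\sum_vh_v=o(m)$.

Let $V$ be the set of non-hubs with $b_v\ge1$. The graph $G_0:=G[V]$ has degrees $b$ and $m-o(m)$ edges. From now on $k_{uv}$, $t_v$ and $W_v$ refer to $G_0$. Passing to subsequences, we distinguish two cases.

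**Case 1: $\kappa=o(\sqrt m)$.** Here $\tau\ge3L/\kappa$, with equality unless $\kappa=2$.

*Step 1: choice of scales.* By the pigeonhole principle, there is $K\in\{\eta^{-1},\eta^{-2},\dots,\eta^{-\lceil2/\eta\rceil}\}$ such that $D=K\kappa$ satisfies
$$\operatorname{vol}\{v:D<b_v\le D/\eta\}\le\eta m.\tag{6}$$
Put $\zeta:=\eta/K$. Let $s_v$ be the least integer in the interval $[(1+\zeta)^j,(1+\zeta)^{j+1})$ that contains $b_v$. Then
$$b_v/2\le s_v\le b_v,\qquad\binom{s_v}2\ge(1-4\zeta)\binom{b_v}2.\tag{7}$$
Call $v$ *eligible* if $b_v+1\ge\kappa$. Such a vertex has $s_v\ge\kappa/4$.

*Step 2: no rearrangement is profitable.* Call a pair $(A,S)$ *admissible* if $A\supseteq V_-$, all vertices of $S$ are eligible, and $A$, $S$ and $(s_v)$ satisfy the hypotheses of Lemma 3.7. Let $T_A$ be the number of triangles of $G$ that contain an edge of $G_0$ meeting $A$. Put
$$T'_S:=\frac13\sum_{v\in S}\binom{s_v}2,\qquad\Lambda_A:=\sum_{v\in A\text{ eligible}}\lambda(b_v),\qquad H:=G_0[V_-].$$
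We claim that, outside an event of probability $e^{-\eta Lm+O_\eta(m)}$, every admissible pair satisfies
$$\tau(T'_S-T_A)\le L\big(\Lambda_A-\Gamma(H)+\eta m\big).\tag{8}$$

The probability of $G$ is proportional to the weight $\omega(G_0)e^{\tau T(G)}$. Fix $(A,S)$ and a possible value $R$ of $G_0[V\setminus A]$. Put $w_R:=\omega(R)e^{\tau T_R}$, where $T_R$ counts the triangles formed by $R$ and the hub edges.

The graphs that violate (8) and have $G_0[V\setminus A]=R$ have total weight at most
$$w_R\exp\{\tau T'_S-L\Lambda_A-\eta Lm+O_\eta(m)\},$$
by Lemma 3.6 applied to $F=G_0\setminus R$. By Lemma 3.7, the graphs with $G_0\supseteq R$ have total weight at least
$$w_R\exp\{\tau T'_S-L\Lambda_A-O_\eta(m)\}.$$
Now sum over $R$, noting that each $G_0$ contains at most $2^m$ graphs $R$. A union bound over the at most $16^m$ pairs $(A,S)$ proves the claim.

Fix a graph satisfying (8) for all admissible pairs. Then
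$$\frac3\kappa(T'_S-T_A)\le\Lambda_A-\Gamma(H)+\eta m.\tag{9}$$
If $\kappa>2$, this is (8). If $\kappa=2$, every vertex is eligible, so the right side is non-negative by (3), and (9) follows from (8) and $\tau\ge3L/\kappa$. The rest of Case 1 is deterministic.

*Step 3: averaging over level sets.* Apply Lemma 3.8 to $G_0$ and $D$, and list $V$ in decreasing order of $\phi$. Let $X_0$ be the shortest initial segment with volume at least $M_0\Delta^2$. For each $s$, cut the list of eligible vertices outside $X_0$ with $s_v=s$ into consecutive groups of size $s+1$. The last group may be incomplete.

Let $X$ consist of $X_0$ and the first group for each $s$. The values $s$ lie in distinct intervals of a geometric scale, so
$$\operatorname{vol}(X)=O(\Delta^2/\zeta)=o(m).$$

For $z\in(0,1)$, let $A_z:=\{\phi>z\}$, which contains $V_-$. Let $S_z$ be the union of the complete groups contained in $A_z$. If $A_z\supseteq X_0$, then $(A_z,S_z)$ is admissible. Otherwise $S_z=\emptyset$ and $\Gamma(H)\le\operatorname{vol}(X_0)=o(m)$. In both cases (9) holds for $(A_z,S_z)$.

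The minimum of $\phi$ on a group is at least every value of $\phi$ on the next group. With (7), this gives
$$3\int_0^1T'_{S_z}\,dz\ge(1-4\zeta)\sum_{v\notin X\text{ eligible}}\phi_v\binom{b_v}2.$$
An edge $uv$ of $G_0$ forms at most $\min(h_u,h_v)$ triangles with hubs. Parts (b) and (c) of Lemma 3.8 therefore give
$$3\int_0^1T_{A_z}\,dz\le\sum_v\phi_vt_v+\frac23\sum_{v\in V_+\setminus X}\phi_vW_v+o(\kappa m).$$

Subtract the second bound from the first. Recall that $\binom{b_v}2=W_v+t_v$, that $\phi_vt_v\le Db_v$, and that $\phi=1$ on $V_-$. The contribution of a vertex $v$ is at least

- $\frac14\phi_vW_v-4\zeta Db_v$, if $v\in V_+\setminus X$;
- $-Db_v$, if $v\in V_+\cap X$;
- $W_v-4\zeta Db_v-Db_v1\{v\in X\}$, if $v\in V_-$ is eligible;
- $W_v-\kappa\ell(b_v)$, if $v$ is not eligible.

Also $\int_0^1\Lambda_{A_z}dz=\sum_{v\text{ eligible}}\phi_v\lambda(b_v)$, and $\lambda(b_v)=\ell(b_v)$ for eligible $v$. Since $\zeta D=\eta\kappa$, integrating (9) yields
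$$\frac1\kappa\sum_{V_-}W_v+\Gamma(H)-\sum_{V_-}\ell(b_v)+\frac1{4\kappa}\sum_{V_+\setminus X}\phi_vW_v\le\frac12\sum_{V_+}\phi_vb_v+O(\eta m).\tag{10}$$

*Step 4: conclusion.* Put
$$Z:=\{v\notin X:b_v>D/\eta\},\qquad\Sigma:=\frac1\kappa\sum_{v\in Z}\phi_vW_v.$$
By (6), $\operatorname{vol}(V_+\setminus Z)=O(\eta m)$. For $v\in Z$ we have $b_v\le\frac{4\eta}D(W_v+t_v)$. Hence
$$\sum_{V_+}\phi_vb_v\le4\eta\Sigma+O(\eta m).$$

Let $e_\pm$ be the number of edges between $V_-$ and $V_+$. For $v\in Z$, each neighbour in $V_-$ contributes at least $(b_v-D)/2\ge b_v/4$ to $W_v$. Since $\phi_v\ge D/b_v$,
$$e_\pm\le4\Sigma/K+O(\eta m)\le4\eta\Sigma+O(\eta m).$$

We have $W_v\ge W_v(H)$, and $\ell$ is $1$-Lipschitz. So the first three terms of (10) add up to at least $\operatorname{Def}(H)-e_\pm$, and
$$\operatorname{Def}(H)+\big(\tfrac14-6\eta\big)\Sigma\le O(\eta m).$$
By Lemma 3.5, each of $\operatorname{Def}(H)$, $\Sigma$ and $e_\pm$ is $O(\eta m)$, and all but $O(\sqrt\eta\,m)$ edges of $H$ are $\sqrt\eta$-good in $H$. Moreover,
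$$\sum_{v\in Z}\sum_{u\sim v}\frac{b_v-1-k_{uv}}{b_v}\le\frac{2\Sigma}K=O(\eta m).$$
Thus all but $O(\sqrt\eta\,m)$ edges inside $Z$ are tight in $G_0$, with parameter $\sqrt\eta$. Only $O(\eta m)$ edges of $G$ lie neither in $H$ nor inside $Z$. Applying (5) to $H$ and to $G_0$ completes Case 1.

**Case 2: $\kappa/\sqrt m$ is bounded away from zero.** Now $\Delta=o(\kappa)$ and $\max(\tau,0)\Delta\to0$. We use switchings to bound
$$\Phi:=\sum_{v\in V}t_v/b_v\le m.$$

Say that $x$ is *near* $v$ if $x\in N[v]$ or $k_{vx}\ge\eta b_v/4$. Since $\sum_xb_xk_{vx}\le b_v\Delta^2$, the vertices near any given $v$ have volume $O(\Delta^2/\eta)=o(m)$.

Let $\sigma_e$ be the decrease in $\Phi$ when the edge $e$ is deleted and the denominators are kept fixed. Then $\sum_e\sigma_e=3\Phi\le3m$. Call a directed edge $(v,u)$ *usable* if
$$k_{uv}\ge\eta b_v/2,\qquad\sigma_{uv}\le24/\eta,\qquad h_v\le\eta b_v/4.$$
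Suppose $\Phi\ge\eta m$. Since $\sum_{(v,u)}k_{uv}/b_v=2\Phi$, at least $\eta m$ directed edges meet the first condition. At most $\eta m/4$ fail the second, and $o(m)$ fail the third. So at least $\eta m/2$ are usable.

Choose usable $(v,u)$ and $(v',u')$ such that $u'$ is not near $v$ and $u$ is not near $v'$. There are at least $\eta^2m^2/5$ choices, and in each the four vertices are distinct. Replace the edges $vu,v'u'$ by $vu',v'u$. The result is a simple graph with the same degrees.

The switching destroys at least $\eta(b_v+b_{v'})/2$ triangles of $G$, and at most $2\Delta$. The number it creates is at most
$$k_{vu'}+h_v+k_{v'u}+h_{v'}\le\eta(b_v+b_{v'})/2.$$
So the new graph is at least half as likely as the old one, whatever the sign of $\tau$. Its value of $\Phi$ is smaller by at most $48/\eta$. In the new graph $u$ is still near $v$, so that graph arises from at most $2m\cdot o(m)$ switchings. Therefore, uniformly in $x\ge\eta m$,
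$$\mathbb P(\Phi\ge x)\le o(1)\,\mathbb P(\Phi\ge x-48/\eta).$$

Iterating gives $\mathbb P(\Phi\ge2\eta m)\le o(1)^{\lfloor\eta^2m/48\rfloor}$. If $\Phi<2\eta m$, then all but $4\sqrt\eta\,m$ edges of $G_0$ are loose with parameter $\sqrt\eta$. An application of (5) finishes the proof. ∎

**Proof of Theorem 1.4.** Combine Proposition 3.2 with Lemma 3.3. ∎

**Proof of Corollary 1.5.** Given the degrees, the law (1) has density at most $e^{2Cm}$ with respect to (2). So Theorem 1.4 and Proposition 3.2 hold for these conditional laws too. Averaging over the degrees proves (a).

For (b), fix $\varepsilon,\delta>0$. By uniform integrability, $E(G_n)/n$ is tight, and with probability tending to one either $E(G_n)\le\varepsilon n$ or $\mathbf d(G_n)$ is $\delta$-sparse. It follows from Proposition 3.2 that, for every $\varepsilon>0$, only $o_P(n)$ edges fail to be $\varepsilon$-good.

Fix an integer $I$, and take $\varepsilon<1/(I+1)$. A good edge $uv$ whose endpoints have degree at most $I$ satisfies $k_{uv}=0$ or $N[u]=N[v]$. Suppose that all edges at $v$ are of this kind, and that $v$ lies in a triangle. Then some neighbour $u$ has $N[u]=N[v]$, so every edge at $v$ lies in a triangle. Hence every neighbour of $v$ has closed neighbourhood $N[v]$, and $N[v]$ is a complete component. Let $I\to\infty$ and use uniform integrability. ∎

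### 3.2 Proofs of the lemmas

**Proof of Lemma 3.3.** Put $\eta:=\sqrt\varepsilon$. Call a non-isolated vertex $v$ *typical* if at most $\eta d_v$ of its edges are not good. The other vertices have volume at most $2\eta m$. Let $S$ be the set of typical vertices with at least $\eta d_v$ tight edges. Let $B(v)$ consist of $v$ and its neighbours along tight edges.

Take $v\in S$. Each tight neighbour $u$ has $|N[v]\setminus N[u]|\le\varepsilon(d_v+1)$. A neighbour along a good edge that is not tight is adjacent to at most $\varepsilon d_v$ tight neighbours, hence to at most half of them. By double counting, there are at most $2\varepsilon(d_v+1)$ such neighbours. So $|N[v]\setminus B(v)|\le2\eta d_v$, and $|B(v)|\ge3$ because $d_v\ge2$.

Along a tight edge $uv$, the symmetric difference of $N[u]$ and $N[v]$ has size $O(\varepsilon)\min(d_u,d_v)$. Therefore
$$|N[u]\,\triangle\,B(v)|=O(\eta)d_u\qquad\text{for all }v\in S,\ u\in B(v).\tag{11}$$

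Let $B_1,\dots,B_r$ be a maximal disjoint family of sets $B(v)$ with $v\in S$. By (11), $O(\eta m)$ edits turn them into complete components, and $c_u=1-O(\eta)$ on their union $B$. Every $u\in B$ has a tight edge, so $d_u+1\ge(1-\varepsilon)\kappa$.

If $v\in S\setminus B$, then $v$ has a tight neighbour in some $B_i$, by maximality. By (11), at least half of the edges at $v$ enter $B_i$. These edges are among the edits, so $\operatorname{vol}(S\setminus B)=O(\eta m)$.

Finally, a typical $v\notin S$ has at least $(1-2\eta)d_v$ loose edges. Hence $c_v=O(\eta)$ and $d_v+1\le(1+\varepsilon)\kappa$. ∎

**Proof of Lemma 3.5.** Put $r_v:=\max(\kappa,a_v+1)$. Then $\operatorname{Def}(H)=\frac12\sum_{(v,u)}\delta_{vu}$, summed over directed edges, where with $k=k_{uv}$,
$$\delta_{vu}:=\frac{a_v-1-k}\kappa+\gamma_{uv}-\frac{a_v-1}{r_v}.$$
If $k\ge\eta\kappa$, replace $\kappa$ by $r_v$ in the first term to get
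$$\delta_{vu}+\eta\ge\frac k{k+2}\Big(1-\frac{k+2}{r_v}\Big)\ge\frac13\Big(1-\frac{k+2}{r_v}\Big)\ge0.$$
If $k<\eta\kappa$, then
$$\delta_{vu}+\eta\ge\frac k{3\min(a_u,a_v)}+\frac13\Big(\frac{r_v}\kappa-1\Big)\ge0,$$
because $r_v>\kappa$ implies $a_v\ge2$ and $(a_v-1)/r_v\ge1/3$. This proves the lower bound. An edge with $\delta+\eta\le\sqrt\eta/3$ in both directions is $\sqrt\eta$-good, so Markov's inequality proves the second assertion. ∎

**Proof of Lemma 3.6.** The use of a random vertex order to produce $k/(k+2)$ comes from [11]. We use only the first $j$ neighbours of each vertex, which avoids losing a factor $\log D$ per edge in the exponent.

Choose $j=j(\eta,K)$ with $2e^{-j\eta/K}\le\eta$. Fix an order on $V_-$, and let $H=F[V_-]$. Call a pair $u<v$ *exposed* if $u$ is adjacent to some $z<u$ that is among the first $j$ neighbours of $v$ in $H$. Let $N(F)$ be the number of exposed pairs that are edges.

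Reveal the pairs in $V_-$ in lexicographic order, and then all other pairs. Whether a pair is exposed is known before it is revealed. So we may generate a random graph by including each pair $e$ with odds $\omega_ee^L$ if it is exposed, and with odds $\omega_e$ otherwise. The probability of obtaining $F$ is at least
$$\omega(F)\,e^{LN(F)}\exp\Big\{-\sum_e\omega_e-e^L\sum_{e\text{ exposed}}\omega_e\Big\}.$$
Here $\sum_e\omega_e\le m$. If $F$ has degrees at most $b$, each $v$ is the later vertex of at most $jD$ exposed pairs, each of weight at most $b_vD/(2m)$. The last sum is then at most $jD^2$. Since probabilities sum to one,
$$\sum_F\omega(F)e^{LN(F)}\le e^{(1+jK^2)m}.$$

Now take the order uniformly at random. By Jensen's inequality, it suffices to show that each edge $uv$ of $H$ is exposed with probability at least $\gamma_{uv}$. We may assume $k:=k_{uv}\ge1$.

With probability $k/(k+2)$, some common neighbour precedes both $u$ and $v$. In that case $uv$ is exposed, unless the first $j$ neighbours of one endpoint include no common neighbour. The latter event has probability at most $2(1-k/D)^j$, which is at most $\eta$ when $k\ge\eta\kappa$.

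For the other bound, let $a_v\le a_u$. The edge is exposed if the first vertex of $N[v]$ is a common neighbour and $u$ precedes $v$. This has probability $k/(2(a_v+1))\ge k/(3a_v)$, since $a_v\ge2$. ∎

**Proof of Lemma 3.7.** Suppose $N\ge1$ vertices are assigned the value $s$. The number of ways to partition them into $g=N/(s+1)$ cliques is
$$\frac{N!}{(s+1)!^g\,g!}\ge N^{Ns/(s+1)}e^{-O(Ns)}.$$
Each resulting graph has weight at least $(s^2/2m)^{Ns/2}$. Use the inequalities $\log N\ge\log(m/s^2)-\log(m/N)$ and $N\log(m/N)\le Ns+me^{-s}$. The logarithm of the total weight is then at least
$$-N\lambda(s)\log(m/s^2)-O(Ns+me^{-s}).$$
Since $\log(m/s^2)\le L+2\log(1/\eta)$, the sum over $s$ is at least $-L\sum_{v\in S}\lambda(b_v)-O_\eta(m)$.

After placing $R$ and the cliques, the residual degrees $y_v\le b_v$ have even sum $Y\in[M_0\Delta^2,2m]$. By (4), the possible completions have total weight at least
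$$e^{-M_0\Delta^2}\frac{(Y-1)!!}{(2m)^{Y/2}}\prod_v\frac{b_v^{y_v}}{y_v!}\ge e^{-M_0\Delta^2}\Big(\frac Y{2em}\Big)^{Y/2}\ge e^{-O(m)}.$$
The union of the cliques and a completion belongs to $\mathcal F$. Each member of $\mathcal F$ arises in at most $2^m$ ways. ∎

**Proof of Lemma 3.8.** We use a balanced fractional orientation, in the sense of Hajek [9]. For each edge choose $\alpha_{uv},\alpha_{vu}\ge0$ with sum $1$, and put $\rho_v:=\sum_{u\sim v}\alpha_{vu}$. Take the choice that minimizes $\sum_v\rho_v^2$. Then
$$\alpha_{vu}>0\quad\Longrightarrow\quad\rho_v\le\rho_u,\tag{12}$$
since otherwise decreasing $\alpha_{vu}$ would reduce the sum. Define
$$\phi_v:=D/\max(D,\rho_v),$$
so that $\phi_v\rho_v\le D$.

(a) The first bound follows from $\rho_v\le b_v$. For the second, write $t_v=\sum_{u\sim v}\sum_{w}\alpha_{uw}$, where $w$ runs over the common neighbours of $u$ and $v$. If $\rho_u\le\rho_v$, the inner sum is at most $\rho_v$. If $\rho_u>\rho_v$, then by (12) only vertices with $\rho_w>\rho_v$ contribute. Each of these has $\alpha_{vw}=1$, so there are at most $\rho_v$ of them. Thus $t_v\le b_v\rho_v$.

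(b) By (12), the sum is at most $\sum_v\sum_{u\sim v}\alpha_{vu}\phi_vh_v\le D\sum_vh_v$.

(c) Call the level sets of $\phi$ *layers*, and put $P_1:=\{\phi=1\}$. On every other layer, $\rho$ is constant and exceeds $D$. Let $x_v$, $e_v$ and $y_v$ count the neighbours of $v$ at which $\phi$ is smaller than, equal to and larger than $\phi_v$, respectively. By (12), $\alpha_{vu}=1$ for the first kind and $\alpha_{vu}=0$ for the third. Hence, for every layer $P$,
$$x_v\le\rho_v,\qquad\sum_{v\in P}e_v=2\sum_{v\in P}(\rho_v-x_v).\tag{13}$$
Put $\Xi:=\sum_vx_v$ and $\Xi_1:=\sum_{v\in P_1}x_v$. The quantity we must bound is
$$\Theta:=3\sum_\triangle\max_\triangle\phi-\sum_v\phi_vt_v.$$
We derive two bounds on $\Theta$, one increasing and one decreasing in $\Xi$.

*First bound.* Let $T_i(P)$ count the triangles with exactly $i$ vertices in $P$ and smaller $\phi$ at their other vertices. Clearly $T_1(P)\le\sum_P\binom{x_v}2$. Split each triangle counted by $T_2(P)$ between its two vertices in $P$ according to $\alpha$. This gives $T_2(P)\le\sum_Px_v(\rho_v-x_v)$. Writing $\phi_P$ for the value of $\phi$ on $P$, we get
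$$\phi_P\big(2T_1(P)+T_2(P)\big)\le D\sum_{v\in P}x_v.\tag{14}$$
A triangle counted by $T_i(P)$ contributes at most $(3-i)\phi_P$ to $\Theta$. Therefore
$$\Theta\le D\,\Xi.\tag{15}$$

*Second bound.* Fix a layer $P\ne P_1$, on which $\rho_v=\rho$. For $v\in P$, give weight $\alpha_{vu}+\alpha_{vw}$ to each pair $\{u,w\}$ of neighbours with $\phi_u,\phi_w\le\phi_v$. The total weight at $v$ is $\rho(x_v+e_v-1)$. A triangle counted by $T_3(P)$ or $T_2(P)$ receives total weight $3$, and one counted by $T_1(P)$ receives weight $2$. So by (13),
$$3\sum_{i=1}^3T_i(P)\le\sum_{v\in P}\Big[\rho(x_v+e_v-1)+\binom{x_v}2\Big]\le\sum_{v\in P}\Big[2\rho^2-\rho-\frac{\rho x_v}2\Big].$$

Set $g_v:=(2\rho_v-\frac12)b_v-2\rho_v^2$. Then $\binom{b_v}2-g_v=\frac12(b_v-2\rho_v)^2\ge0$, and $\phi_vg_v\le2Db_v$. By (13),
$$\sum_{v\in P}g_v=\sum_{v\in P}\Big[2\rho^2-\rho+\big(2\rho-\tfrac12\big)(y_v-x_v)\Big].$$
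Subtract the previous display, multiply by $\phi_P=D/\rho$, and sum over $P\ne P_1$. This gives
$$\sum_{v\notin P_1}\phi_vg_v-3\sum_{\triangle\cap P_1=\emptyset}\max_\triangle\phi\ \ge\ \sum_{v\notin P_1}\Big(2D-\frac{\phi_v}2\Big)(y_v-x_v)+\frac D2(\Xi-\Xi_1).$$
In the sum on the right, an edge between two layers other than $P_1$ contributes a non-negative amount. An edge leaving $P_1$ contributes at least $3D/2$. So the right side is at least $D\Xi_1+\frac D2\Xi$.

By (14), three times the number of triangles meeting $P_1$ is at most $\sum_{P_1}t_v+D\Xi_1$. Combining these bounds,
$$\Theta\le\sum_{v\notin P_1}\phi_v(g_v-t_v)-\frac D2\Xi\le\sum_{v\notin P_1\cup X}\phi_vW_v+2D\operatorname{vol}(X)-\frac D2\Xi.$$
Add half of (15) to eliminate $\Xi$, and multiply by $2/3$. Since $b_v>D$ outside $P_1$, this proves (c). ∎

### 3.3 Proofs of Theorems 1.7 and 1.8

We need one more switching estimate.

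**Lemma 3.9.** *Let $R$ be a graph on $n$ vertices. Attach $y_v$ half-edges to each vertex $v$, where $Y=\sum_vy_v$ is even and $\sqrt n\le Y=O(n)$. Suppose $\deg_R(v)+y_v\le\log n$ whenever $v$ or an $R$-neighbour of $v$ carries a half-edge. Call a pairing of the half-edges* valid *if, in its union with $R$, no pair lies on a cycle of length at most $3$.*

*(a) There are $(Y-1)!!\,e^{-o(n)}$ valid pairings.*

*(b) In a uniform valid pairing, conditionally on any bounded number of pairs, the partner of a given free half-edge is within $o(1)$ of uniform in total variation.*

**Proof.** Take a pairing whose union with $R$ is simple, and a pair $xx'$ in it. All but $B=O(\log^3n)$ half-edges $z$ belong to a pair $zz'$ at distance at least $3$ from $xx'$. Replacing these two pairs by $xz$ and $x'z'$ creates no cycle of length at most $3$.

By (4), some pairing has a simple union with $R$. Repeated switchings remove all triangles through its pairs, so a valid pairing exists.

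Reveal the pairs one at a time. Suppose the revealed pairs extend to a valid pairing, and the next half-edge $x$ has $r$ possible partners. By switching, at least $\max(1,r-B)$ of these choices still extend to a valid pairing. Multiplying over odd $r<Y$ gives at least $(Y-1)!!\,e^{-O(B\log n)}$, which proves (a).

For (b), choose a free half-edge $z\ne x$ uniformly and independently of the pairing. If the switched pairing is valid, pass to it and replace $z$ by $x'$. Otherwise do nothing. This map is an involution, so it preserves the uniform law. Afterwards, the partner of $x$ is the original $z$ except with probability $O(B/Y)$. ∎

**Proof of Theorem 1.7.** The hypotheses make the degrees uniformly integrable. In particular, any $o(n)$ vertices have volume $o(n)$, and only $o(n)$ vertices lie within a fixed distance of them. Also $\kappa\to\max(2,3/\beta)$ if $\beta>0$, and $\kappa\to\infty$ otherwise.

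Fix $i\ge2$. By Corollary 1.5(b) and Theorem 1.4, the proportion of vertices in $K_{i+1}$ components tends to $q_i$ in probability, unless $\beta=3/(i+1)$.

Let $R$ consist of all edges meeting $\bigcup\{N[v]:d_v>\log n\}$, together with all edges lying in triangles. In case (b), leave the $K_{k+1}$ components out of $R$. By Corollary 1.5(b), only $o_P(n)$ vertices meet $R$ without lying in a complete component of $G_n$ with at least three vertices.

Given $R$, and in case (b) also the $K_{k+1}$ components, the remaining edges form a uniform valid pairing of the residual half-edges. Indeed, every valid pairing yields the same $R$ and the same number of triangles, and each graph comes from $\prod_vy_v!$ pairings.

If $Y<\sqrt n$, the residual edges do not affect the local limit. Otherwise, by Lemma 3.9(b), any bounded exploration from one or two uniform roots agrees with that of the configuration model up to an error $o(1)$. Taking first and second moments of neighbourhood counts shows that $U(G_n)$ is within $o_P(1)$ of $\mathcal L(p,q)$. In case (b), $q_k$ here stands for the observed proportion of vertices in $K_{k+1}$ components, truncated at $p_k$. This proves (a).

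It remains to find that proportion in case (b). Condition on $R$. We may assume that $n_k=(p_k+o(1))n$ vertices of degree $k$ do not meet $R$, and that the residual degrees have sum $Y_0=(a+o(1))n$. Put $Y_N:=Y_0-k(k+1)N$. Up to a factor independent of $N$, the total weight of the graphs with $N$ components $K_{k+1}$ is at most
$$\frac{n_k!}{(n_k-(k+1)N)!\,(k+1)!^N\,N!}\;e^{\tau_nN\binom{k+1}3}\;k!^{(k+1)N}\,(Y_N-1)!!.$$
By Lemma 3.9(a), this bound is accurate to a factor $e^{o(n)}$ whenever $Y_N\ge\sqrt n$.

Put $x=(k+1)N/n$ and apply Stirling's formula. The coefficient of $xn\log n$ in the logarithm is
$$\frac k{k+1}+\frac{k(k-1)}{2(k+1)}-\frac k2=0.$$
What remains is a constant plus $nJ(x)+o(n)$, with $\tau_n-\beta\log n$ in place of $\theta$. The condition $Y_N\ge\sqrt n$ holds when $x$ is bounded away from $p_k$, and $J$ is continuous. Hence $x$ concentrates on the maximizers of $J$. If $\theta=\pm\infty$, the linear term dominates.

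Finally,
$$J''(x)=\frac{k^2}{2(a-kx)}-\frac1{p_k-x}-\frac1{(k+1)x}$$
is negative near $0$ and has at most two zeros. So $J$ has at most two local maxima on $[0,p_k]$. ∎

**Proof of Theorem 1.8.** Discard isolated vertices and take $b=\mathbf d$. Let $\eta$ be small in terms of $c$. Constants may now depend on $c$.

List the vertices by decreasing degree. Let $S'$ be the shortest initial segment with $\sum_{S'}\binom{d_v}2\ge3t+5\eta Q$. This sum is eventually at most $3t+6\eta Q$. By the choice of $\kappa$, the set $S'$ contains every $v$ with $d_v+1>\kappa$.

The vertices outside $S'$ contribute at least $cQ/2\ge c^2\Delta m/2$ to $Q$. So they have volume at least $c^2m$, and one of them has degree at least $c^2\Delta/2$. Hence $\kappa$ and all degrees in $S'$ are at least $c^2\Delta/2$. In particular, we may choose a bounded $K$ for which $V_-=V$.

Define $s_v$ as in (7), with $\zeta=\eta$. For each $s$, remove at most $s$ vertices from $S'$ to meet the divisibility condition of Lemma 3.7. The removed vertices have volume $o(m)$, so the remaining set $S$ satisfies $\sum_S\binom{s_v}2\ge3t$.

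The vertices of $S'$ with $d_v+1<\kappa$ contribute at most $6\eta Q$ to $Q$, and so $O(\eta m)$ to $\sum_{S'}\lambda(d_v)$. We have $\lambda(d_v)=\ell(d_v)$ on the rest of $S'$, and $\ell(d_v)=\binom{d_v}2/\kappa$ outside $S'$. Therefore
$$\sum_{v\in S}\lambda(d_v)\le\Gamma_0+O(\eta m),\qquad\Gamma_0:=\sum_v\ell(d_v)-\frac{Q-3t}\kappa.$$

By Lemma 3.7 with $A=V$, the graphs with degrees $\mathbf d$ and $T\ge t$ have total $\omega$-weight at least $e^{-L\Gamma_0-O(\eta Lm)}$. All these graphs have the same weight. Lemma 3.6 then shows that $\Gamma(G)\le\Gamma_0+O(\eta m)$ with probability tending to one.

Since $T(G)\ge t$, we have $\operatorname{Def}(G)\le\Gamma(G)-\Gamma_0$. Lemmas 3.5 and 3.3 finish the proof. ∎

## References

[1] F. Aguirre López and A. C. C. Coolen. Transitions in loopy random graphs with fixed degrees and arbitrary degree distributions. arXiv:2008.11002.

[2] S. Chakraborty, R. van der Hofstad and F. den Hollander. Sparse random graphs with many triangles. arXiv:2112.06526.

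[3] S. Chakraborty, R. van der Hofstad and F. den Hollander. Tame sparse exponential random graphs. arXiv:2406.17390.

[4] S. Chatterjee and P. Diaconis. Estimating and understanding exponential random graph models. *Ann. Statist.* 41 (2013).

[5] S. Chatterjee, P. Diaconis and A. Sly. Random graphs with a given degree sequence. *Ann. Appl. Probab.* 21 (2011).

[6] N. A. Cook and A. Dembo. Typical structure of sparse exponential random graph models. arXiv:2208.06397.

[7] D. Foster, J. Foster, M. Paczuski and P. Grassberger. Clustering phase transitions and hysteresis: pitfalls in constructing network ensembles. arXiv:0911.2055.

[8] O. Frank and D. Strauss. Markov graphs. *J. Amer. Statist. Assoc.* 81 (1986).

[9] B. Hajek. Performance of global load balancing by local adjustment. *IEEE Trans. Inform. Theory* 36 (1990).

[10] M. S. Handcock. Assessing degeneracy in statistical models of social networks. Working Paper 39, Center for Statistics and the Social Sciences, University of Washington (2003).

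[11] P. van der Hoorn, G. Lippner and E. Mossel. Regular graphs with many triangles are structured. arXiv:1904.02212.

[12] J. Jonasson. The random triangle model. *J. Appl. Probab.* 36 (1999).

[13] M. Krivelevich, B. Sudakov, V. H. Vu and N. C. Wormald. Random regular graphs of high degree. *Random Structures Algorithms* 18 (2001).

[14] H.-L. Liu, S.-H. Liu and D. Lu. Large deviations and fluctuations in the sparse edge–two-star–triangle exponential random graph model. arXiv:2612.21916.

[15] B. D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. *Ars Combin.* 19A (1985).

[16] S. Mukherjee. Degeneracy in sparse ERGMs with functions of degrees as sufficient statistics. *Bernoulli* 26 (2020), 1016–1043.

[17] J. Park and M. E. J. Newman. Solution for the properties of a clustered network. *Phys. Rev. E* 72 (2005).

[18] T. A. B. Snijders, P. E. Pattison, G. L. Robins and M. S. Handcock. New specifications for exponential random graph models. *Sociological Methodology* 36 (2006).
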